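# A semihyperbolic group with infinitely many conjugacy classes of finite subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolic groups and CAT(0) groups have only finitely many conjugacy classes of finite subgroups. We show that this fails for their common generalization, the semihyperbolic groups of Alonso and Bridson. Our example is virtually torsion-free and contains infinitely many pairwise non-conjugate copies of $A_5$.

The example comes from a fixed-point-free action of $A_5$ on a finite contractible complex. The main step is to construct an equivariant bicombing of the associated Bestvina–Brady group. As an application, a semihyperbolic group need not have a cocompact classifying space for proper actions.

## 1. Main result

In a nonpositively curved space every bounded set has a centre. A finite group of isometries therefore fixes, or almost fixes, a point. This is why hyperbolic groups and CAT(0) groups have finitely many conjugacy classes of finite subgroups [BH]. The same holds for Helly groups [CCGHO] and hierarchically hyperbolic groups [HHP].

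Alonso and Bridson [AB] axiomatized nonpositive curvature by paths instead of centres. A finitely generated group is *semihyperbolic* if any two elements $x,y$ can be joined by a uniform quasigeodesic $\sigma_{x,y}\colon\mathbb N\to G$, eventually constant, so that $\sigma_{gx,gy}=g\sigma_{x,y}$ and
$$d(\sigma_{x,y}(j),\sigma_{x',y'}(j))\le C\,(d(x,x')+d(y,y')+1).$$
This class contains all the groups above, as well as the biautomatic groups. Its members have quadratic isoperimetric inequalities, solvable conjugacy problem and finitely presented centralizers [AB, BH].

It is a natural question, usually asked for automatic and combable groups, whether such paths also force finitely many conjugacy classes of finite subgroups. For semihyperbolic groups, and hence for combable groups, they do not.

**Theorem 1.1.** *There is a semihyperbolic group with infinitely many conjugacy classes of subgroups isomorphic to $A_5$. It has a torsion-free subgroup of finite index with a finite classifying space.*

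The closest earlier work is that of Leary and Nucinkis [LN]. They showed that finite extensions of Bestvina–Brady groups can have infinitely many conjugacy classes of finite subgroups. We use their groups. What is new is the geometry: as far as we know, no group with this property has been shown in the literature to be semihyperbolic.

Let $L$ be a finite connected flag complex with vertex set $V$, where $|V|\ge2$. Let $A$ be the right-angled Artin group generated by $V$, in which adjacent vertices commute. The *height* $\chi\colon A\to\mathbb Z$ sends every vertex to $1$. Its kernel is the *Bestvina–Brady group* $B$.

The elements $uv^{-1}$, with $u,v$ adjacent, generate $B$. We write $d_B$ for the resulting word metric. If $L$ is contractible, then $B$ has a finite classifying space [BB]. If a finite group $Q$ acts on $L$, then $B\rtimes Q$ acts on $A$ by $(b,q)a=b\,q(a)$. This action preserves height, and it is proper and transitive on $(B,d_B)$.

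Call $L$ *no-square* if it has no induced cycle of length four. Theorem 1.1 is assembled from four statements, of which the first two are essentially known.

**Lemma 1.2.** *The group $Q=A_5$ acts on a finite flag no-square complex $L$ so that $L^Q=\emptyset$ and every fixed set $L^H$, $H\le Q$, is empty or contractible.*

**Lemma 1.3** ([LN])**.** *If $L^Q=\emptyset$, then $B\rtimes Q$ has infinitely many conjugacy classes of subgroups isomorphic to $Q$.*

Let $G$ act properly and cocompactly on a connected locally finite graph with vertex set $Y$. A *linear bicombing* is a family of maps $c_{x,y}\colon\mathbb N\to Y$, for $x,y\in Y$, such that for some positive integers $M,C$:

1. $c_{x,y}(0)=x$, and $c_{x,y}(j)=y$ for $j\ge M\,d(x,y)$;
2. $c_{x,y}(j)$ is $C$-Lipschitz in $(x,y,j)$;
3. $d(c_{gx,gy}(j),\,g\,c_{x,y}(j))\le C$ for all $g\in G$.

These paths need not be quasigeodesics.

**Theorem 1.4.** *Let a finite group $Q$ act on a finite flag no-square complex $L$ with at least two vertices. Suppose that every $L^H$, $H\le Q$, is empty or contractible. Then the action of $B\rtimes Q$ on $(B,d_B)$ has a linear bicombing.*

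**Lemma 1.5.** *If some proper cocompact action of $G$ has a linear bicombing, then $G\times\mathbb Z^2$ is semihyperbolic.*

To get Theorem 1.1, take $L$ from Lemma 1.2 and put
$$\Gamma=(B\rtimes A_5)\times\mathbb Z^2 .$$
The group $\Gamma$ is semihyperbolic by Theorem 1.4 and Lemma 1.5. The subgroups from Lemma 1.3 remain non-conjugate in $\Gamma$. The required subgroup of finite index is $B\times\mathbb Z^2$. The proof of Theorem 1.4 is in Section 3, and the three lemmas are proved in the appendix.

It matters that the order of $A_5$ is not a prime power. By a theorem of Brown [Br, IX.13], a group that virtually has a finite classifying space contains only finitely many conjugacy classes of subgroups of prime power order.

Our paths are not shown to form a regular language, so the following is not settled here.

**Question 1.6.** Can an automatic or biautomatic group have infinitely many conjugacy classes of finite subgroups?

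## 2. Application to proper actions

Recall that a classifying space for proper actions $\underline E G$ is a $G$-CW complex with finite stabilizers in which the fixed set of every finite subgroup is contractible.

**Theorem 2.1.** *There is a semihyperbolic group $\Gamma$ with the following property. In every cocompact $\Gamma$-CW complex with finite stabilizers, some finite subgroup has no fixed point. In particular, $\Gamma$ has no cocompact $\underline E\Gamma$.*

*Proof.* Take $\Gamma$ from Theorem 1.1. A cocompact complex has finitely many orbits of cells, and their stabilizers are finite. So the subgroups that fix a point fall into finitely many conjugacy classes. ∎

Thus the finiteness properties of semihyperbolic groups for free actions, such as type $F_\infty$, have no counterpart for proper actions.

## 3. Proof of Theorem 1.4

The plan is to follow a geodesic of $A$ from $x$ to $y$, and to return each of its points to height zero by multiplying by commuting generators. The correction has length equal to the absolute value of the height. It must therefore commute with the direction of motion, and it must change slowly.

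The difficulty is that $B$ is in general distorted in $A$ [T]. We overcome it by choosing carefully when each hyperplane is crossed. Prescribing crossing times is an idea from the normal cube paths of Niblo and Reeves [NR], but the times used here are different.

Put $N=|V|$ and $G=B\rtimes Q$. The *star* $\operatorname{st}(c)$ consists of $c$ and its neighbours. Let $d$ be the word metric of $A$. All implied constants depend only on the $Q$-complex $L$.

The group $A$ is the vertex set of a CAT(0) cube complex whose hyperplanes are labelled by $V$. We regard half-spaces as subsets of $A$, and use the following standard facts.

- The distance $d$ counts separating hyperplanes. Crossing hyperplanes have distinct adjacent labels.
- Among the half-spaces that contain $y$ but not $x$, take a subfamily closed under passing to larger members. It consists of exactly those that contain a certain vertex on a geodesic from $x$ to $y$, and this vertex is unique.
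- A half-space $\mathfrak h$ has a *gate* for $x$. This is a vertex of $\mathfrak h$ lying on a geodesic from $x$ to every vertex of $\mathfrak h$.
- A *$c$-region* is a left coset of $\langle\operatorname{st}(c)\rangle$. Only hyperplanes with labels in $\operatorname{st}(c)$ separate its vertices. All edges dual to a given hyperplane with label $c$ lie in one $c$-region.
- A *step* $b\mapsto buv^{-1}$ in $B$ crosses exactly two hyperplanes, and these cross each other. In particular $d\le 2d_B$ on $B$.

Every half-space and every region meets $B$. For $x\in B$, a half-space $\mathfrak h$ and $c\in V$, define
$$t_x(\mathfrak h)=d_B(x,\mathfrak h\cap B),\qquad f_{x,c}(\mathfrak h)=\min\{d_B(x,R\cap B): R\text{ is a $c$-region meeting }\mathfrak h\},$$
$$\Phi_x(\mathfrak h)=t_x(\mathfrak h)+\sum_{c\in V}f_{x,c}(\mathfrak h).$$

**Lemma 3.1.**

(a) *The numbers $t_x(\mathfrak h)$ and $f_{x,c}(\mathfrak h)$ are $1$-Lipschitz in $x$, vanish when $x\in\mathfrak h$, and do not decrease when $\mathfrak h$ shrinks.*

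(b) *We have $f_{x,c}(\mathfrak h)\le t_x(\mathfrak h)$, with equality unless the label of $\mathfrak h$ lies in $\operatorname{st}(c)$.*

(c) *If $\mathfrak k\subsetneq\mathfrak h$ and $x\notin\mathfrak h$, then $t_x(\mathfrak k)>t_x(\mathfrak h)$.*

*Proof.* Part (a) is immediate. For the inequality in (b), take the $c$-region through a point of $\mathfrak h\cap B$ nearest to $x$. If the label is not in $\operatorname{st}(c)$, then every $c$-region meeting $\mathfrak h$ is contained in $\mathfrak h$, which gives equality. For (c), a single step cannot cross two disjoint hyperplanes. ∎

Let $\mathcal P=B\times B\times(\mathbb Z+\frac12)$, viewed as a product graph with the sum metric. For $\pi=(x,y,s)\in\mathcal P$, put
$$\tau(\mathfrak h)=\Phi_x(\mathfrak h)-\Phi_y(\mathfrak h^c).$$
This number does not decrease when $\mathfrak h$ shrinks. So there is a unique vertex $p(\pi)$ on a geodesic of $A$ from $x$ to $y$ such that, whenever $x\notin\mathfrak h\ni y$,
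$$p(\pi)\in\mathfrak h\iff\tau(\mathfrak h)<s .$$
The map $p$ is $G$-equivariant and satisfies $p(y,x,-s)=p(x,y,s)$. Write $m(\pi)=|\chi(p(\pi))|$.

In the next two lemmas $r\ge1$ and $\delta=(N+1)r$. By Lemma 3.1(a), moving $\pi$ a distance at most $r$ changes each of $\Phi_x(\mathfrak h)$, $\Phi_y(\mathfrak h)$ and $\tau(\mathfrak h)-s$ by at most $\delta$.

**Lemma 3.2.** *If $\pi'$ is within $r$ of $\pi$, then $d(p(\pi),p(\pi'))\le4N\delta$.*

*Proof.* Write $\pi'=(x',y',s')$. At most $2r$ hyperplanes separate $x$ from $x'$ or $y$ from $y'$. Any other hyperplane separating $p(\pi)$ from $p(\pi')$ separates $x$ from $y$, and its side $\mathfrak h\ni y$ satisfies $|\tau(\mathfrak h)-s|\le\delta$.

Two such sides with the same label are nested. By Lemma 3.1(c) they have different integer values of $\tau$. So there are at most $N(2\delta+1)$ of them, and $N(2\delta+1)+2r\le 4N\delta$. ∎

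The next lemma is the heart of the proof. Put $\kappa=51N^3(N+1)$.

**Lemma 3.3.** *Suppose $m(\pi)\ge\kappa r$. Let $\mathcal S$ be the set of hyperplanes that separate $p(\pi)$ from $p(\pi')$ for some $\pi'$ within $r$ of $\pi$. Then all labels of $\mathcal S$ lie in one star.*

*Proof.* Suppose not, and let $U$ be the set of labels. By symmetry we may assume $s>0$. Write $p=p(\pi)$.

*Step 1: connectivity.* Suppose $U$ splits into two nonempty parts, with every vertex of one adjacent to every vertex of the other. Since $L$ is no-square, one part is a clique. The star of any vertex of that part contains $U$, a contradiction.

So the non-adjacency graph on $U$ is connected. Hyperplanes with equal or non-adjacent labels do not cross. Hence any two members of $\mathcal S$ are joined by a *chain* in $\mathcal S$ of at most $N$ links, in which consecutive hyperplanes are disjoint.

*Step 2: times.* Let $\mathfrak h$ be either side of a hyperplane in $\mathcal S$. Some $\pi'=(x',y',s')$ within $r$ of $\pi$ has $p(\pi')\in\mathfrak h$. Then either $x'\in\mathfrak h$, which gives $\tau(\mathfrak h)\le\delta$, or the time of $\mathfrak h$ computed at $\pi'$ is less than $s'$. Since $s>0$, in both cases
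$$\tau(\mathfrak h)\le s+\delta. \tag{3.1}$$
Likewise, some $\pi'$ within $r$ of $\pi$ has $p(\pi')\notin\mathfrak h$. According to whether $y'\notin\mathfrak h$ or $y'\in\mathfrak h$, we get
$$\Phi_y(\mathfrak h^c)\le\delta\quad\text{or}\quad\tau(\mathfrak h)\ge s-\delta. \tag{3.2}$$

For $H\in\mathcal S$, let $\mathfrak h_H$ be its side containing $y$, and put $e(H)=\Phi_y(\mathfrak h_H^c)$. We claim that
$$e(H)\le e(K)+2\delta\qquad\text{for disjoint }H,K\in\mathcal S. \tag{3.3}$$
We may assume $e(H)>\delta$. If a side of $K$ lies in $\mathfrak h_H^c$, then that side is $\mathfrak h_K^c$, and $e(K)\ge e(H)$. Otherwise a side $\mathfrak k$ of $K$ lies in $\mathfrak h_H$. Then (3.1), (3.2) and monotonicity give
$$2\delta\ge\tau(\mathfrak k)-\tau(\mathfrak h_H)\ge e(H)-\Phi_y(\mathfrak k^c)\ge e(H)-e(K).$$
This proves (3.3).

*Step 3: a second ball.* Put $\rho=25N^2\delta$. We find $w\in B$ such that every $H\in\mathcal S$ separates two vertices of the $d$-ball of radius $\rho$ about $w$.

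If some $H$ has $e(H)\le\delta$, then by (3.3) and Step 1 every $H$ has $e(H)\le(2N+1)\delta$. Since $t_y\le\Phi_y$, we can take $w=y$.

Now assume that $e(H)>\delta$ for all $H\in\mathcal S$. By (3.1) and (3.2), every $\mathfrak h=\mathfrak h_H$ has $|\tau(\mathfrak h)-s|\le\delta$. It follows that
$$\Phi_x(\mathfrak h)=\tau(\mathfrak h)+e(H)>0,$$
so $x\notin\mathfrak h$. Thus along each link of a chain the half-spaces $\mathfrak h_H$ are nested.

All summands of $\tau$ are monotone in the same direction. So each of $t_x$ and $f_{x,c}$ changes by at most $2\delta$ along a link, and varies by at most $\Delta=2N\delta$ over all the $\mathfrak h_H$.

If $f_{x,c}(\mathfrak h_H)<t_x(\mathfrak h_H)-2\Delta$ for some $H$ and $c$, then $f_{x,c}<t_x$ on every $\mathfrak h_K$. Lemma 3.1(b) then gives $U\subset\operatorname{st}(c)$, a contradiction. Hence
$$f_{x,c}(\mathfrak h_H)\ge t_x(\mathfrak h_H)-2\Delta\qquad\text{for all }H\in\mathcal S,\ c\in V. \tag{3.4}$$

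Let $g_H$ be the gate for $x$ in $\mathfrak h_H$. Let $q_H$ be a point of $\mathfrak h_H\cap B$ that is $d_B$-nearest to $x$. We claim that
$$d(g_H,q_K)\le6\Delta\qquad\text{whenever }\mathfrak h_K\subseteq\mathfrak h_H . \tag{3.5}$$
Take a $d_B$-geodesic $x=b_0,\dots,b_t=q_K$, where $t=t_x(\mathfrak h_K)$. Let $J$ be a hyperplane separating $g_H$ from $q_K$, with label $c$, and let $R$ be its $c$-region.

Both $g_H$ and $q_K$ lie in the convex set $\mathfrak h_H$, so $R$ meets $\mathfrak h_H$. By the gate property, $J$ separates $x$ from $q_K$. Hence some step $b_{i-1}\mapsto b_i$ crosses $J$, and then $b_{i-1}\in R$. By (3.4),
$$i-1\ge f_{x,c}(\mathfrak h_H)\ge t-3\Delta .$$
There are at most $3\Delta$ such steps, and each crosses two hyperplanes. This proves (3.5).

Applying (3.5) to the pairs $(H,K)$ and $(H,H)$ gives $d(q_H,q_K)\le12\Delta$ along each link. So all the points $q_H$ lie within $12N\Delta$ of any one of them, which we call $w$. Each $H$ separates $q_H$ from a vertex at distance $2$ from it. Since $12N\Delta+2\le\rho$, this $w$ works.

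*Step 4: a common neighbour.* By Lemma 3.2, every $H\in\mathcal S$ also separates two vertices of the $\rho$-ball about $p$. Since $\chi(w)=0$,
$$d(w,p)\ge m(\pi)\ge\kappa r\ge N(2\rho+1).$$
So at least $2\rho+1$ of the hyperplanes separating $w$ from $p$ have the same label. They are pairwise disjoint, and a middle one $J$ separates the two balls.

Every $H\in\mathcal S$ cuts both balls, so it crosses $J$. Therefore $U$ lies in the star of the label of $J$, a contradiction. ∎

Next we choose the direction of the correction. For $U\subset V$, put
$$U^\perp=\bigcap_{u\in U}\operatorname{st}(u),\qquad Z(U)=U^\perp\cap U^{\perp\perp}.$$

**Lemma 3.4.** *If $U$ is nonempty and lies in a star, then $Z(U)\ne\emptyset$. If $U\subset U'$, then $Z(U)\cup Z(U')$ is a clique.*

*Proof.* If $U$ is a clique, then $U\subset Z(U)$. Otherwise $U$ contains two non-adjacent vertices. Then the nonempty set $U^\perp$ is a clique, because $L$ is no-square, and so $Z(U)=U^\perp$.

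For the second claim, note that $Z(U)\subset U^{\perp\perp}\subset U'^{\perp\perp}$ and $Z(U')\subset U'^\perp$. The same argument with $U=U'$ shows that each $Z(U)$ is itself a clique. ∎

We realize $L$ in $\mathbb R^V$ with the $\ell^1$ norm.

**Lemma 3.5.** *There is a constant $m_0$ and a $G$-equivariant map $z$ from $\{\pi: m(\pi)\ge m_0\}$ to $L$ with the following properties. If $\pi,\pi'$ are adjacent and both lie in the domain, then:*

(a) $\|z(\pi)-z(\pi')\|=O(1/m(\pi))$;

(b) *every vertex in the support of $z(\pi)$ commutes with $p(\pi)^{-1}p(\pi')$.*

*Proof.* Every isotropy group $H$ of $L\times L$ has nonempty, hence contractible, fixed set $L^H$. By equivariant obstruction theory, the two projections $L\times L\to L$ are $Q$-homotopic. By simplicial approximation there is a piecewise linear, hence Lipschitz, equivariant map
$$\gamma\colon L\times L\times[0,1]\to L,\qquad\gamma(a,b,0)=a,\quad\gamma(a,b,1)=b.$$

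Let $E_u\subset\mathcal P$ be the set of endpoints of those edges along which $p$ crosses a hyperplane labelled $u$. Put
$$\varphi_u(\pi)=1+\operatorname{dist}(\pi,E_u),\qquad\varphi=\min_u\varphi_u,\qquad U(r)=\{u:\varphi_u\le r\},\qquad r_0=\frac{m(\pi)}{4\kappa}.$$
We take $m_0$ large, so in particular $r_0\ge1$. By Lemma 3.3, the set $U(4r_0)$ lies in a star.

Along an edge of $\mathcal P$, each $\varphi_u$ changes by at most $1$. By Lemma 3.2, $r_0$ changes by $O(1)$. So the numbers $\min(\varphi_u/r_0,5)$ change by $O(1/m)$.

*The direction near motion.* When $\varphi\le3r_0$, let
$$\beta=\int_3^4\operatorname{barycentre}Z(U(\theta r_0))\,d\theta .$$
By Lemma 3.4 this is a point of $L$, and its support lies in $U(3r_0)^\perp$. Along an edge the integrand changes only on a set of measure $O(1/m)$. Hence $\beta$ changes by $O(1/m)$.

*The direction during a pause.* Each of the $2N$ edges at $p$ is dual to a hyperplane. Give that edge the weight $d(x,\mathfrak h)$, where $\mathfrak h$ is the side of the hyperplane containing $p$.

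The edges of positive weight are those pointing towards $x$. They span a cube, so their labels form a clique. Every hyperplane separating $x$ from $p$ separates $x$ from one of the corresponding half-spaces. So the total weight is at least $d(x,p)\ge m$.

Adding the weights by label and normalizing gives a point $\omega\in L$. Along an edge of $\mathcal P$ on which $p$ is constant, each weight changes by at most $2$. Hence $\omega$ changes by $O(1/m)$ along such an edge.

*Interpolation.* Put $\lambda=\min(1,\max(0,\varphi/r_0-1))$, and define
$$z=\begin{cases}\gamma(\beta,\omega,\lambda)&\text{if }\varphi\le3r_0,\\ \omega&\text{if }\varphi\ge2r_0.\end{cases}$$
The two formulas agree where both apply, and every ingredient is equivariant. For large $m_0$, one formula applies at both ends of any given edge.

If $\lambda=0$ at both ends, then $z=\beta$ at both ends. Otherwise $\varphi>1$ at one end, so $p$ is constant on the edge and the estimate for $\omega$ applies. This proves (a).

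For (b), suppose $p(\pi)\ne p(\pi')$. Every letter $u$ of a shortest word for $p(\pi)^{-1}p(\pi')$ has $\varphi_u(\pi)=1$. Thus $\lambda=0$ and $z=\beta$, whose support lies in $\operatorname{st}(u)$. ∎

*Proof of Theorem 1.4.* For $n\in\mathbb Z^V$ supported on a clique, write $[n]=\prod_u u^{n_u}$.

If $m(\pi)\ge m_0$, round $\chi(p)\,z$ to an integer vector $n$. We do this by rounding each coordinate up or down so that the coordinate sum remains $\chi(p)$. If $m(\pi)<m_0$, let $n$ be $\chi(p)$ times any basis vector. In both cases put
$$F(\pi)=p(\pi)\,[n]^{-1}\in B .$$

Only finitely many elements of $B$ have bounded $d$-length. So a uniform bound on $d$ between points of $B$ gives a uniform bound on $d_B$. In particular, different choices of $n$ move $F(\pi)$ a bounded distance. Hence $F$ is $G$-equivariant up to a bounded error.

We check that $F$ is Lipschitz. Let $\pi,\pi'$ be adjacent, with data $p,n$ and $p',n'$. If $m$ is bounded at one of them, Lemma 3.2 bounds $d(F(\pi),F(\pi'))$.

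Otherwise $\chi(p)$ and $\chi(p')$ have the same sign, and $\|n-n'\|=O(1)$ by Lemmas 3.2 and 3.5(a). Let $k_u$ be whichever of $n_u,n'_u$ has the smaller absolute value. The support of $k$ lies in the supports of both $n$ and $n'$. By Lemma 3.5(b), $[k]$ commutes with $p^{-1}p'$. Therefore
$$F(\pi)^{-1}F(\pi')=[n-k]\,[k]\,p^{-1}p'\,[k]^{-1}[n'-k]^{-1}=[n-k]\,p^{-1}p'\,[n'-k]^{-1},$$
which has bounded length.

Finally, let $\ell=d_B(x,y)$ and put
$$c_{x,y}(j)=F\bigl(x,\,y,\,j-(N+1)\ell+\tfrac12\bigr).$$
Every half-space with $x\notin\mathfrak h\ni y$ has $|\tau(\mathfrak h)|<(N+1)\ell$. So $c_{x,y}(0)=x$, and $c_{x,y}(j)=y$ for $j\ge2(N+1)\ell$. The other two properties of a linear bicombing follow from those of $F$. ∎

## 4. Appendix: Proofs of Lemmas 1.2, 1.3 and 1.5

*Proof of Lemma 1.2.* Start with the 2-skeleton of the Poincaré dodecahedral space, barycentrically subdivided. This is the acyclic 2-complex of Floyd and Richardson [FR]. The group $A_5$ acts on it without a fixed point, and permutes its sixty triangles freely.

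The fixed set of a finite group acting on an acyclic 2-complex is empty or acyclic [OS, Theorem 4.1]. Here the fixed sets of nontrivial subgroups lie in the 1-skeleton, so they are empty or trees.

Attach finitely many free orbits of 2-cells to kill the fundamental group. The second homology is then a finitely generated free $\mathbb Z[A_5]$-module. By the Hurewicz theorem, we can kill a basis of it with free orbits of 3-cells. The result is contractible, and the fixed sets of nontrivial subgroups have not changed. Replace it by an equivariantly homotopy equivalent finite simplicial complex of dimension three.

Przytycki and Świątkowski [PS] proved that every simplicial complex of dimension at most three has a flag no-square subdivision. Their subdivision applies one symmetric rule to each simplex, so it is preserved by the action. This gives $L$. ∎

*Proof of Lemma 1.3.* Suppose $Q$ fixes $a\in A$ with $a\ne1$. The labels of the first letters of shortest words for $a$ form a nonempty $Q$-invariant clique. Its barycentre is a fixed point in $L$, which is impossible. So $Q$ fixes only $1\in A$.

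Choose $v\in V$ and put $Q_n=v^nQv^{-n}$. This subgroup lies in $B\rtimes Q$, because $v^nq\,v^{-n}=v^n\,q(v)^{-n}\,q$. Its only fixed point in $A$ is $v^n$, which has height $n$. Since $B\rtimes Q$ preserves height, the subgroups $Q_n$ are pairwise non-conjugate. ∎

*Proof of Lemma 1.5.* We use the sum metric on products. Fix endpoints $(x,a_1,a_2)$ and $(y,b_1,b_2)$ in $Y\times\mathbb Z^2$, and put $T=M\,d(x,y)$.

The first factor $\mathbb Z$ keeps the path away from its starting point. Define a path $\alpha$ in $Y\times\mathbb Z$ with three legs:

1. move at unit speed from $(x,a_1)$ to $(x,a_1+T)$;
2. follow $c_{x,y}$ for time $T$, arriving at $(y,a_1+T)$;
3. move at unit speed to $(y,b_1)$.

Its duration is $T_1=2T+|b_1-a_1-T|$. For $j\le2T$, the point $\alpha(j)$ is at distance at least $j/2$ from $\alpha(0)$. For $j=2T+i$, that distance is at least $T/M+\max(0,i-T)$. Hence
$$d(\alpha(0),\alpha(j))\ge \frac j{3M}\qquad(0\le j\le T_1). \tag{4.1}$$

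The second factor $\mathbb Z$ makes the path a quasigeodesic. First move the last coordinate at unit speed from $a_2$ to $b_2-T_1$. Then follow $\alpha$ while increasing the last coordinate at unit speed, and stop on arrival.

Within either of these two phases, the last coordinate changes by exactly the elapsed time. Now take one time $i$ units before the junction and another $j$ units after it. By (4.1), the two points are at distance at least
$$\frac j{3M}+\max(0,i-j)\ \ge\ \frac{i+j}{6M}.$$
The paths also have bounded speed, so they are uniform quasigeodesics.

The endpoints and durations of all legs are Lipschitz functions of the given endpoints. So the paths are jointly Lipschitz in their endpoints and in time. They are $(G\times\mathbb Z^2)$-equivariant up to a bounded error.

An orbit map $G\times\mathbb Z^2\to Y\times\mathbb Z^2$ is an equivariant quasi-isometry. Use it to transfer the paths starting at the base point to paths $\sigma_{1,g}$ in the group, adjusting their ends by a bounded amount. Then put $\sigma_{g,g'}=g\,\sigma_{1,g^{-1}g'}$.

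This family is exactly equivariant, and its image stays uniformly close to the paths just constructed. It therefore satisfies the definition of semihyperbolicity. ∎
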